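\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\numberwithin{equation}{section}
\numberwithin{Lemma}{section}

\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

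\title{Vanishing submodules and the monodromy of universal
$p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau computed the Galois action on the Tate module of the universal
deformation of a $p$-divisible group, in mixed characteristic and
along the $p$-rank strata. We give a short proof of his theorem that
uses neither the geometry of Newton strata nor the corresponding
theorem for one-dimensional groups. The elements of the Tate module
that vanish along divisors span it, and division of a universal point
by powers of $p$ then supplies all elementary matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$ and a
$p$-divisible group $G$ over $k$ with dimension $d$ and codimension
$c$. Write $\GGG$ for the universal deformation of $G$, a
$p$-divisible group over $R=W(k)[[t_1,\ldots,t_{cd}]]$. The Tate
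module at a point $x$ of $\Spec R$ is a free $\ZZ_p$-module, of rank
$e(x)$ say, and carries a representation
$$
\rho_x:\Gal(\bar x/x)\to\GL(T_p\GGG(\bar x)).
$$
The function $e(x)$ equals $c+d$ on $\Spec R[1/p]$, is at most $c$
elsewhere, and can only drop under specialisation. Its level sets are
the strata $U_e$. The following result is due to Lau
\cite[Theorem 1.1]{Lau}.

\begin{Thm}
\label{Main}
$\:$

i) Suppose that $G$ and its dual are infinitesimal. At the generic
point $x$ of\/ $\Spec R$, the image of $\rho_x$ is
$\{g\in\GL_{c+d}(\ZZ_p)\mid\det g\in(\ZZ_p^*)^d\}$.

ii) Suppose that $G$ is infinitesimal and that $e\leq c$. At each
generic point $x$ of\/ $U_e$, the image of $\rho_x$ is
$\GL_e(\ZZ_p)$.
\end{Thm}

The case $c=d=1$ of ii) goes back to Igusa \cite{Igusa}. For $d=1$,
part i) comes from work of Rosen and Zimmermann, see \cite{RZ}, and
Strauch \cite{Strauch} obtained both parts from the regularity of
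Drinfeld's level structures. Lau reduces the general case to $d=1$ by
means of Oort's theorems on Newton strata \cite{Oort-Ann,Oort-PM} and
the purity theorem of de Jong and Oort \cite{dJO}; for i) he combines
three different completions of $R$. Tian \cite{Tian} gives another
argument for the ordinary locus when $G$ has $a$-number one. We know
of no proof of the whole theorem other than Lau's.

The proof given here rests on two observations, each of which serves
for both parts. First, every specialisation of $x$ singles out a
submodule of the Tate module, the kernel of the specialisation map.
When $G$ is infinitesimal, the submodules coming from codimension one
span the Tate module, simply because an idempotent without poles in
codimension one is integral (Lemma \ref{Span}). Second, near a point
with etale rank $f$ the deformation space parametrises $f$ points on a
formal group. The space of their $p^m$-th roots is again a formal
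affine space, so it is irreducible, and the unipotent monodromy is
therefore maximal (Proposition \ref{Kummer}). Together these produce
the elementary matrices. Determinants come from the cyclotomic
character in i) and from Igusa's Eisenstein polynomials in ii).

Apart from commutative algebra we quote only general foundations:
first order deformation theory, the Serre--Tate description of
extensions, the Lubin--Tate normal form, the construction of formal
groups from displays, and purity of the branch locus. No result on
monodromy or on the dimension of strata is assumed.

Several ideas are borrowed. The overall pattern is that of
Picard--Lefschetz theory; for its $p$-adic use with degenerating
abelian varieties see \cite{Ekedahl,FC}. Lemma \ref{Span} is a sharper
form of the purity of the $p$-rank \cite{Oort-Sub}. Passing to points
where the connected part is one-dimensional up to a multiplicative
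factor is Lau's idea. He also uses the unipotent monodromy at the
ordinary point, computed by Kummer theory over a discrete valuation
ring, and extensions of etale groups enter Tian's induction as well.

After the spanning lemma in section \ref{SecVan}, we prove ii) and i)
in sections \ref{SecP} and \ref{SecZero}. These proofs use three
local statements, Lemmas \ref{Codim}, \ref{Row} and \ref{Unip}, which
are established in sections \ref{SecBase} to \ref{SecStrata}.

\section{Vanishing submodules}
\label{SecVan}

Let $\XXX$ be a $p$-divisible group over a complete noetherian local
domain $B$ of residue characteristic $p$. Let $\Omega$ be an algebraic
closure of the fraction field, $B^+$ the integral closure of $B$ in
$\Omega$, which is a local ring, and $T=T_p\XXX(\Omega)$. A bar
denotes the image in $\bar T=T/pT=\XXX[p](\Omega)$.

Every $\Omega$-point of $\XXX[p^m]$ extends to a section over $B^+$,
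and by flatness these sections cover $\XXX[p^m]\otimes B^+$. So for a
prime $\FP$ of $B^+$, whose residue field $\kappa(\FP)$ is
algebraically closed, specialisation gives an exact sequence
$$
0\longrightarrow T_\FP\longrightarrow T\longrightarrow
T_p\XXX(\kappa(\FP))\longrightarrow 0.
$$
We call $T_\FP$ the \emph{vanishing submodule} at $\FP$. It is a
direct summand whose rank is the drop of the etale rank, and
$gT_\FP=T_{g\FP}$ for $g\in\Aut(\Omega/B)$. Let us call $\FP$
\emph{divisorial} if it lies over a prime of height one in $B$.

\begin{Lemma}
\label{Span}
If the special fibre of $\XXX$ is infinitesimal, then $T$ is the sum
of the $T_\FP$ for $\FP$ divisorial.
\end{Lemma}

\begin{proof}
Let $V\subseteq\bar T$ be the sum of these $\bar T_\FP$. By Nakayama's
lemma we need $V=\bar T$. Write $\XXX[p]\otimes B^+=\Spec A$ and let
$\epsilon\in A\otimes\Omega$ be the idempotent with support $V$.

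Over $B^+_\FP$, two sections of $\XXX[p]$ meet if and only if their
difference lies in $\bar T_\FP$. For divisorial $\FP$ the sections in
$V$ are thus disjoint from all others, so $\epsilon\in A\otimes
B^+_\FP$. The normalisation of $B$ in a finite extension is a finite
$B$-algebra. It is the intersection of its localisations at primes of
height one, and these primes contract to height one in $B$ because
complete local rings are catenary. Hence $B^+=\bigcap B^+_\FP$, with
$\FP$ divisorial. As $A$ is a free module, we get $\epsilon\in A$. But
all sections meet in the special fibre, so $\Spec A$ is connected and
$\epsilon=1$.
\end{proof}

To a direct summand $M\subseteq T$ we attach two subgroups of
$\GL(T)$,
$$
N(M)=1+\Hom(T/M,M)\quad\subseteq\quad P(M)=\{g\mid(g-1)T\subseteq M\}.
$$
Thus $N(M)$ is the kernel of the restriction $P(M)\to\GL(M)$.

\section{Monodromy on the $p$-rank strata}
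\label{SecP}

From now on $G$ is infinitesimal and non-zero, so that $d\geq 1$. For
a prime $x$ of $R$ we apply the notation of section \ref{SecVan} to
$\GGG$ over $B=R/x$, and we write $\Gamma\subseteq\GL(T)$ for the
image of $\rho_x$. The next two lemmas are proved in section
\ref{SecStrata}.

\begin{Lemma}
\label{Codim}
For $0\leq f\leq c$ the stratum $U_f$ is non-empty, and each of its
generic points has height $c-f$ in $R/pR$.
\end{Lemma}

\begin{Lemma}
\label{Row}
Let $x$ be a generic point of\/ $U_e$ with $1\leq e\leq c$. If\/ $\FP$
lies over a generic point of\/ $U_{e-1}$, then
$P(T_\FP)\subseteq\Gamma$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Main} part ii)]
Let $\FP$ be divisorial with $T_\FP\neq 0$. It lies over a point $y$
of some $U_f$ with $f<e$. By Lemma \ref{Codim} applied to $x$, the
height of $y$ in the regular ring $R/pR$ is $c-e+1$. By the same lemma
this height is at least $c-f$, with equality only if $y$ is generic in
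$U_f$. So $y$ is a generic point of $U_{e-1}$. Hence $T_\FP$ has rank
one, and $P(T_\FP)\subseteq\Gamma$ by Lemma \ref{Row}.

By Lemma \ref{Span}, $T$ has a basis $v_1,\ldots,v_e$ consisting of
generators of such submodules. In this basis, $P(\ZZ_pv_i)$ is the
group of invertible matrices that agree with the identity outside the
$i$-th row. These groups generate $\GL_e(\ZZ_p)$.
\end{proof}

\section{Monodromy in mixed characteristic}
\label{SecZero}

In this section $x$ is the generic point of $\Spec R$, so $B=R$. The
following is proved in section \ref{SecExt}.

\begin{Lemma}
\label{Unip}
For every prime $\FP$ of $R^+$ containing $p$ we have
$N(T_\FP)\subseteq\Gamma$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Main} part i)]
Here $c,d\geq 1$. By Lemma \ref{Codim} the prime $pR$ lies in $U_c$,
that is, the fibre at $pR$ is ordinary. Choose $\FP$ over $pR$ and put
$M=T_\FP$. Over $R^+_\FP$ the group $\GGG$ is an extension of an etale
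group by a multiplicative group with Tate module $M$. Dualising this
extension shows that the vanishing submodule of $\GGG^\vee$ at $\FP$
is the annihilator of $M$ in $\Hom(T,\ZZ_p(1))$.

The primes over $pR$ are conjugate because $R$ is normal. All other
divisorial primes have residue characteristic zero, so their vanishing
submodules are zero. Lemma \ref{Span} for $\GGG$ and for $\GGG^\vee$
therefore gives
\begin{equation}
\label{EqSpan}
\sum_{g\in\Gamma}g\bar M=\bar T,\qquad\bigcap_{g\in\Gamma}g\bar M=0.
\end{equation}
It follows that $\bar T$ is an irreducible $\Gamma$-module. Indeed,
let $V$ be a stable subspace. If $V\subseteq\bar M$, then $V=0$ by
\eqref{EqSpan}. Otherwise we apply $N(M)\subseteq\Gamma$ to a vector
of $V$ outside $\bar M$ and find $\bar M\subseteq V$, so $V=\bar T$ by
\eqref{EqSpan}.

Now choose a prime $\FQ$ of $R^+$ over a point of $U_1$, which exists
by Lemma \ref{Codim}. Then $T_\FQ$ is the kernel of a surjection
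$\phi:T\to\ZZ_p$. By irreducibility, the conjugates of $\phi$ under
$\Gamma$ include a basis $\phi_1,\ldots,\phi_{c+d}$ of the dual of
$T$. By Lemma \ref{Unip}, $\Gamma$ contains every $N(\ker\phi_j)$. In
the dual basis of $T$ these groups contain all elementary matrices, so
$\SL(T)\subseteq\Gamma$.

It remains to find $\det\Gamma$, for which we repeat an argument of
Raynaud \cite[4.2.1]{Raynaud}. Let $\chi$ be the cyclotomic character.
The inertia group of $\FP$ acts trivially on $T/M$ and, by the duality
above, through $\chi$ on $M$, which has rank $d$. Thus
$\chi^{-d}\det\rho_x$ is unramified at $pR$, and it is clearly
unramified at the other primes of height one. A finite normal cover of
a regular scheme that is etale in codimension one is etale
\cite[X.3.1]{SGA1}, and $R$ is strictly henselian. Hence
$\det\rho_x=\chi^d$. Finally $\chi$ is surjective, since $p$ is a
uniformiser of $R_{(p)}$.
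\end{proof}

\begin{Rem*}
The kernel of $\chi$ already maps onto $\SL(T)$, a refinement also
found in \cite{Lau}. If $c+d\geq 3$, this holds because $\SL(T)$ is
perfect. If $c=d=1$, it holds because $\det\rho_x=\chi$.
\end{Rem*}

\section{Change of base point}
\label{SecBase}

For the rest of the article, $y$ is a point of $\Spec R/pR$ and $K$ is
an algebraic closure of its residue field $k(y)$. Let $\GGG'$ be the
universal deformation of $\GGG\otimes K$, defined over the
$W(K)$-algebra $R'$, and let $U'_e\subseteq\Spec R'$ be its strata.

We use the following facts from \cite[4.4, 4.7, 4.8]{Illusie}. The
ring $R'$ is a power series ring over $W(K)$ in $cd$ variables. For a
$p$-divisible group $\XXX$ over an $\FF_p$-algebra $A$, the
deformations of $\XXX$ over the dual numbers $A[\varepsilon]$ form the
module $\Lie\XXX\otimes_A\Lie\XXX^\vee$, compatibly with base change.
They imply the openness of versality in the following standard form;
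compare \cite[Proposition 2.8]{Oort-PM} and \cite[section 5]{Lau}.

\begin{Prop}
\label{Versal}
There is a flat homomorphism $\iota:R\to R'$ lifting $R\to K$ such
that $\GGG'\cong\GGG\otimes_\iota R'$.
\end{Prop}

\begin{proof}
The Frobenius lift $t_i\mapsto t_i^p$ of $R$ gives a ring homomorphism
$R\to W(R)\to W(K)$ that lifts $R\to K$. Define $\iota$ as the
composite
$$
R\xrightarrow{\;t_i\mapsto t_i+s_i\;}R[[s_1,\ldots,s_{cd}]]
\longrightarrow W(K)[[s_1,\ldots,s_{cd}]].
$$
Put $A=R/pR$ and $\partial_i=\partial/\partial t_i$. The maps
$a\mapsto a+\varepsilon\partial_ia$ define $cd$ deformations of
$\GGG\otimes A$ over $A[\varepsilon]$, hence $cd$ elements of a free
$A$-module of rank $cd$. They form a basis over $k$ because $\GGG$ is
universal, hence over $A$, and hence over $K$. This says that the
tangent map of the deformation $\iota_*\GGG$ is bijective. So
$\iota_*\GGG$ is universal, and we may identify the target of $\iota$
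with $R'$.

Since $k(y)$ is separable over $\FF_p$, the map
$\Fm_y/\Fm_y^2\to\Omega^1_{A/\FF_p}\otimes k(y)$ is injective, where
$\Fm_y$ is the maximal ideal of $A_y$ \cite[Theorem 25.2]{Mat}. The
module $\Omega^1_{A/\FF_p}$ is free on the $dt_i$, and for $a\in\Fm_y$
the linear term of $\iota(a)$ is $\sum_i(\partial_ia)(y)s_i$. Thus
$\iota$ maps a regular system of parameters of $R_y$ beginning with
$p$ to part of a regular system of parameters of $R'$. By the local
criterion, $\iota$ is flat.
\end{proof}

In particular, $U'_e$ is the inverse image of $U_e$. Local
computations over $R'$ are carried back to $R$ as follows.

\begin{Lemma}
\label{Transport}
Let $x$ be a generic point of\/ $U_e$ that specialises to $y$, and
suppose that $U'_e$ is irreducible with generic point $x'$. Let
$\Gamma'\subseteq\GL(T')$ be the Galois image for $\GGG'$ over
$B'=R'/x'$, and let $T_0\subseteq T'$ be the vanishing submodule at
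the maximal ideal. For every prime $\FP$ of $(R/x)^+$ over $y$ there
is an isomorphism $T'\cong T$ that takes $T_0$ to $T_\FP$ and
$\Gamma'$ into $\Gamma$.
\end{Lemma}

\begin{proof}
By flatness some point of $U'_e$ lies over $x$. So the image of $x'$
is a generisation of $x$ in $U_e$, which must be $x$. In particular
the fibre of $\Spec R'$ over $x$ is irreducible. Extend the inclusion
of $B=R/x$ in $B'$ to an inclusion $B^+\subseteq(B')^+$. This
identifies the Tate modules and proves the claim when $\FP$ is the
contraction of the maximal ideal.

It suffices now that all primes of $B^+$ over $y$ are conjugate, or
equivalently that the normalisation $\tilde B$ of $B$ has only one
prime over $y$. The ring $\tilde B\otimes_RR'$ is flat over $\tilde B$
with irreducible generic fibre, so its spectrum is irreducible. Being
finite over the complete local ring $R'$, it is therefore local. Hence
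$\tilde B\otimes_RK$ is local too.
\end{proof}

\section{Division of a universal point}
\label{SecExt}

Write $\GGG\otimes K=G_0\times(\QQ_p/\ZZ_p)^f$ with $G_0$
infinitesimal. Let $\GGG_0$ over $R_0$ be the universal deformation of
$G_0$; we also view it as a formal Lie group of dimension $d$.

We recall the Serre--Tate description of $\GGG'$; see
\cite[Appendix]{Messing} and \cite[Proposition 4.5]{Drinfeld}. Let
$\XXX$ be a deformation of $G_0$ over an Artin local ring $A$ with
residue field $K$. The group $\XXX(A)$ is killed by a power of $p$ and
$\XXX$ has no non-trivial torsors, so $\Ext^i(\ZZ[1/p],\XXX)=0$ for
$i\leq 1$. Therefore
$$
\XXX(A)\cong\Ext^1_A(\QQ_p/\ZZ_p,\XXX),\qquad
a\mapsto(\XXX\times\ZZ[1/p])\,/\,\ZZ\cdot(a,1).
$$
In the extension given by $a$, the $p^m$-torsion points above $p^{-m}$
are the solutions of $p^mz=a$ in $\XXX$. Every deformation of
$\GGG\otimes K$ over $A$ is canonically an extension of
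$(\QQ_p/\ZZ_p)^f$ by such an $\XXX$. Consequently
$\Spf R'=\GGG_0^f$, that is $R'=R_0[[X_1,\ldots,X_{df}]]$, and there
is an exact sequence
\begin{equation}
\label{EqST}
0\longrightarrow\GGG_0\otimes R'\longrightarrow\GGG'\longrightarrow
(\QQ_p/\ZZ_p)^f\longrightarrow 0.
\end{equation}
Moreover the finite flat $R'$-scheme $Y_m$ of splittings of
\eqref{EqST} on $p^m$-torsion is given by the map
$p^m:\GGG_0^f\to\GGG_0^f$. The point for us is that
\begin{equation}
\label{EqY}
Y_m\cong\Spec R'\quad\text{as schemes over }R_0.
\end{equation}

We need one remark on power series. Let $B_0$ be a complete noetherian
local domain and $B'=B_0[[X]]$ in finitely many variables, and let
$\Omega_0\subseteq\Omega'$ be algebraic closures of the fraction
fields. For a finite $B_0$-algebra $C\subseteq\Omega_0$, the ring
$C\otimes_{B_0}B'=C[[X]]$ is a domain. Hence
$E=\Omega_0\otimes_{B_0}B'$ is a domain, and it embeds in $\Omega'$ as
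it is algebraic over $B'$. It follows that
\begin{equation}
\label{EqSurj}
\Aut(\Omega'/B')\to\Aut(\Omega_0/B_0)\quad\text{is surjective.}
\end{equation}

\begin{Prop}
\label{Kummer}
Let $x_0$ be a prime of $R_0$ and $x'=x_0R'$. Let
$\Gamma_0\subseteq\GL(T_0)$ and $\Gamma'\subseteq\GL(T')$ be the
Galois images for $\GGG_0$ at $x_0$ and for $\GGG'$ at $x'$. Then
$\Gamma'$ is the inverse image of\/ $\Gamma_0$ under
$P(T_0)\to\GL(T_0)$.
\end{Prop}

Note that $T_0\subseteq T'$ is the vanishing submodule at the maximal
ideal, in agreement with the notation of Lemma \ref{Transport}.

\begin{proof}
Take $B_0=R_0/x_0$ and $B'=R'/x'$ in the remark above. By
\eqref{EqST} and \eqref{EqSurj}, $\Gamma'$ lies in $P(T_0)$ and maps
onto $\Gamma_0$. The group $\Delta=\Aut(\Omega'/E)$ acts on $T'$
through $N(T_0)$, and we must show that it maps onto $N(T_0)$. By
\eqref{EqY} the scheme
$$
Y_m\otimes_{R'}E=Y_m\otimes_{R_0}\Omega_0\cong\Spec E
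$$
is integral, so $\Delta$ is transitive on the set of splittings of
$T'/p^mT'\to(\ZZ/p^m\ZZ)^f$. The reduction of $N(T_0)$ modulo $p^m$
acts simply transitively on this set. Hence the image of $\Delta$ is
dense in $N(T_0)$, and it is closed by compactness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Unip}]
Let $y=\FP\cap R$. Apply Proposition \ref{Kummer} with $x_0=0$, and
then Lemma \ref{Transport} with $e=c+d$. The stratum
$U'_{c+d}=\Spec R'[1/p]$ is irreducible, as required.
\end{proof}

\section{Generic points of the strata}
\label{SecStrata}

To identify $G_0$ when $y$ is generic in its stratum, we join two
groups by a straight line.

\begin{Lemma}
\label{Line}
Any two infinitesimal $p$-divisible groups over $K$ of the same
dimension and height are the fibres at $0$ and $1$ of a $p$-divisible
group with infinitesimal fibres over an open subset of the affine
line.
\end{Lemma}

\begin{proof}
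We use displays in matrix form
\cite[Introduction and Theorem 9]{Zink}. Let $A$ be a finitely
generated $K$-algebra and $\beta\in\GL_{d+r}(W(A))$, viewed as the
inverse of a structure matrix. Let $b$ be the lower right $r\times r$
block of the image of $\beta$ in $\GL_{d+r}(A)$, and let $b^{(p^j)}$
denote entrywise powers. If $b^{(p^j)}\cdots b^{(p)}b=0$ for some $j$,
then $\beta$ defines an infinitesimal $p$-divisible group of dimension
$d$ and codimension $r$ over $A$, compatibly with base change. Over
$K$ all such groups arise in this way, and a change of basis replaces
$b$ by $(g^{(p)})^{-1}bg$ for any $g\in\GL_r(K)$. Thus $b$ describes a
nilpotent semilinear operator and can be made strictly upper
triangular.

Choose matrices $\beta_0$ and $\beta_1$ of this kind for the two
groups, and put
$$
\beta=[1-\lambda]\beta_0+[\lambda]\beta_1
$$
over $W(K[\lambda])$, where the brackets are Teichm\"uller lifts. Let
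$\delta\in K[\lambda]$ be the image of $\det\beta$; it vanishes
neither at $0$ nor at $1$. For $A=K[\lambda,1/\delta]$ the matrix
$\beta$ is invertible over $W(A)$, and its block $b$ is strictly upper
triangular. So $\beta$ defines the required family.
\end{proof}

Suppose now that $y$ is a generic point of $U_f$ with $f<c$, and put
$n=c-f+1\geq 2$. We claim that
\begin{equation}
\label{EqShape}
G_0\cong H\times\mu_{p^\infty}^{d-1},\qquad
H\text{ infinitesimal of dimension }1\text{ and height }n.
\end{equation}
By Lemma \ref{Line}, $G_0$ can be joined to a group of this shape. The
multiplicative rank can only drop under specialisation, so it is at
least $d-1$ at the generic point of the line. Completing at
$\lambda=0$ and multiplying by $(\QQ_p/\ZZ_p)^f$ gives a deformation
of $\GGG\otimes K$ over $K[[\lambda]]$ with constant etale rank. Under
the resulting map $R\to R'\to K[[\lambda]]$, the generic point goes to
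a generisation of $y$ in $U_f$, hence to $y$. So $G_0$ has
multiplicative rank at least $d-1$, which proves \eqref{EqShape}.

By Lubin and Tate \cite{LT}, see also \cite[Proposition 5.7]{HG}, the
universal deformation $\HHH$ of $H$ is a formal group over
$R_1=W(K)[[u_1,\ldots,u_{n-1}]]$ with
$$
[p](Z)\equiv u_iZ^{p^i}\mod(p,u_1,\ldots,u_{i-1},Z^{p^i+1})
\qquad(1\leq i<n).
$$
Since $n\geq 2$, the dual $H^\vee$ is infinitesimal, and the
Serre--Tate description applies to
$G_0^\vee=H^\vee\times(\QQ_p/\ZZ_p)^{d-1}$. It shows that $R_0$ is a
power series ring over $R_1$ and that $\GGG_0$ is an extension of
$\HHH\otimes R_0$ by $\mu_{p^\infty}^{d-1}$. So $R'$ is a power series
ring over $R_1$ as well, and in characteristic $p$ the etale rank of
$\GGG'$ exceeds that of $\HHH$ by $f$. With the convention $u_n=1$ we
obtain
\begin{equation}
\label{EqStrata}
U'_e=\{p=u_1=\cdots=u_{c-e}=0,\ u_{c-e+1}\neq 0\}
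\qquad(f\leq e\leq c).
\end{equation}

\begin{proof}[Proof of Lemma \ref{Codim}]
The stratum $U_0$ contains the closed point. If $c\geq 1$, then
\eqref{EqStrata} at a generic point of $U_0$ shows that all $U_e$ with
$e\leq c$ are non-empty. The stratum $U_c$ is open in $\Spec R/pR$, so
its generic point has height zero. If $y$ is generic in $U_f$ with
$f<c$, then $U'_f$ is the fibre of $\Spec R'/pR'$ over $y$. It has
codimension $c-f$ by \eqref{EqStrata}. By flatness this is the height
of $y$ in $R/pR$.
\end{proof}

The last ingredient is Igusa's argument \cite{Igusa}, in the form it
takes for formal groups of any height; compare \cite{Gross}.

\begin{Lemma}
\label{Igusa}
Let $u=u_{n-1}$. Over $R_1/(p,u_1,\ldots,u_{n-2})=K[[u]]$, the Galois
group acts on the rank one Tate module of\/ $\HHH$ through a
surjection onto $\ZZ_p^*$.
\end{Lemma}

\begin{proof}
Put $q=p^{n-1}$. Over $K[[u]]$ we have $[p](Z)=\psi(Z^q)$, where
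$\psi(Y)=uY+\cdots$ has Weierstrass degree $p$. Let $(z_m)$ generate
the Tate module, so $z_0=0$, $z_1\neq 0$ and $[p](z_m)=z_{m-1}$. Put
$w_m=z_m^{q^m}$, and let $\psi_m$ be obtained from $\psi$ by raising
the coefficients to the power $q^{m-1}$. Then $\psi_m(w_m)=w_{m-1}$.

Let $F_m=K((u))(w_1,\ldots,w_m)$. The Weierstrass polynomial of
$\psi(Y)/Y$ is Eisenstein of degree $p-1$, so $w_1$ is a uniformiser
of $F_1$. If $m\geq 2$ and $w_{m-1}$ is a uniformiser of $F_{m-1}$,
then the Weierstrass polynomial of $\psi_m(Y)-w_{m-1}$ is Eisenstein
of degree $p$ over $F_{m-1}$, so $w_m$ is a uniformiser of $F_m$. All
these polynomials are separable, since their roots are the $q^m$-th
powers of the distinct non-zero solutions of $[p](z)=z_{m-1}$. Thus
$F_m$ is separable and totally ramified of degree $(p-1)p^{m-1}$ over
$K((u))$, and it is generated by $w_m$. Hence $z_m$ has $(p-1)p^{m-1}$
conjugates, which is the order of $(\ZZ/p^m\ZZ)^*$.
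\end{proof}

\begin{proof}[Proof of Lemma \ref{Row}]
Let $y$ be the point below $\FP$, so that $f=e-1$. By
\eqref{EqStrata}, $U'_e$ is irreducible with generic point $x_0R'$,
where $x_0=(p,u_1,\ldots,u_{n-2})\subset R_0$. The ring $R_0/x_0$ is a
power series ring over $K[[u]]$, and over it $\GGG_0$ and $\HHH$ have
the same Tate module $T_0$. So $\Gamma_0=\GL(T_0)$ by Lemma
\ref{Igusa} and \eqref{EqSurj}. Proposition \ref{Kummer} gives
$\Gamma'=P(T_0)$, and Lemma \ref{Transport} then gives
$P(T_\FP)\subseteq\Gamma$.
\end{proof}

\end{document}
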